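\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\newcommand\vc[1]{\bar{#1}}
\newcommand\GF[1]{\mathbb{F}_{#1}}
\newcommand\Inf{\mathrm{Inf}}

\title{The maximum number of essential arguments\\ of a perfect coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider perfect $2$-colorings of the Hamming graph $H(n,q)$ of degree~$d$ with a color of density $\rho\le 1/2$. For $q=2$ and all admissible $d$ and~$\rho$, we prove that the maximum number of essential arguments lies between $\rho\,2^d$ and $40\rho\,2^d$. The best previous construction gave the order $2^{2d/M}$, where $M$ is the denominator of~$\rho$. For two infinite families of parameters, we find the exact asymptotics.

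The construction works for any number of colors and any prime power~$q$. For large alphabets and suitable densities, a second construction determines the base of the exponential growth as $q/2+O(1)$.
\end{abstract}

\section{Introduction}

In this paper we find, up to an absolute constant factor, the largest number of essential arguments of a perfect $2$-coloring of a hypercube with given parameters. For balanced colorings of degree~$d$, this number is known to be of order~$2^d$. For unbalanced colorings, Krotov~\cite{Krotov} proved that it is exponential in~$d$, but the base in his construction tends to~$1$ as the denominator of the density grows. We show that the true base is~$2$ for every density, and that the coefficient is proportional to the density. We also improve the base for larger alphabets.
\medskip

The vertices of the \emph{Hamming graph} $H(n,q)$ are the words of length~$n$ over a $q$-element alphabet~$\Sigma$, and its edges join words that differ in one position. A \emph{face} is obtained by fixing some of the coordinates, and a \emph{line} is a face with one free coordinate. An argument of a function on $\Sigma^n$ is \emph{essential} if the function is nonconstant on some line in the corresponding direction. A vertex coloring is \emph{perfect} with \emph{quotient matrix} $S=(S_{i,j})$ if the number of color-$j$ neighbors of a color-$i$ vertex is always $S_{i,j}$.

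A \emph{$(b,c)$-coloring} is a perfect coloring by $0$ and~$1$ in which a vertex of color~$1$ has $b$ neighbors of color~$0$, and a vertex of color~$0$ has $c$ neighbors of color~$1$. Its degree and its density of ones are
$$ d=\frac{b+c}{q},\qquad \rho=\frac{c}{b+c}. $$
Adding or deleting non-essential arguments changes only the diagonal of the quotient matrix. This leads to the following question, posed in~\cite{Krotov}.
\begin{itemize}
\item[{[$n_1$]}] For fixed $q$ and given $b\ge c$, what is the largest number $n_1(b,c)$ of essential arguments of a $(b,c)$-coloring?
\end{itemize}
For $q=2$, a $(b,c)$-coloring exists for some~$n$ if and only if $(b+c)/\gcd(b,c)$ is a power of~$2$~\cite{FDF}. We call such pairs \emph{admissible}. The known lower bounds are as follows.

\begin{proposition}\label{p:known}
\begin{itemize}
\item[\rm(a)] {\rm(\cite{Tarannikov}; see also~\cite{CHS}.)} If $q=2$, then $n_1(d,d)\ge 3\cdot2^{d-1}-2$.
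\item[\rm(b)] {\rm(\cite[Theorem~2]{Krotov}.)} Let $q$ be a prime power and let $\rho$ be a fixed fraction with denominator $M$, a power of~$q$. For $d$ divisible by $M/q$, we have $n_1(b,c)=\Omega\bigl(q^{\,qd/(M(q-1))}\bigr)$.
\end{itemize}
\end{proposition}

The known upper bounds for $q=2$ come from general Boolean functions. Let $C^*$ be the least constant such that every Boolean function of degree~$d$ has at most $C^*2^d$ essential arguments. Chiarelli, Hatami, and Saks~\cite{CHS}, improving on Nisan and Szegedy~\cite{NS}, proved that $C^*$ is finite and at least~$3/2$. Wellens~\cite{Wellens} showed that $C^*\le4.394$. For $q\ge3$, Valyuzhenich proved the bound $O_q(q^d)$ for all $\{0,1\}$-valued functions~\cite{Val2}, and the bound
\begin{equation}\label{eq:Val}
n_1(b,c)\le\frac d2\Bigl(\frac{q^2}{2(q-1)}\Bigr)^d\le \frac d2\Bigl(\frac q2+\frac34\Bigr)^d
\end{equation}
for perfect $2$-colorings~\cite[Corollary~4]{Val1}. (His condition $n\ge 2d-1$ can be met by adding non-essential arguments.)

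Our main results are the following. Theorem~\ref{th:constr} is a general construction. Theorems~\ref{th:lower} and~\ref{th:upper} show that, for $q=2$ and \emph{all} admissible $b\ge c$,
$$
\frac{c}{b+c}\,2^{(b+c)/2}\ \le\ n_1(b,c)\ \le\ 40\,\frac{c}{b+c}\,2^{(b+c)/2}.
$$
Theorem~\ref{th:sharp} sharpens the upper bound for large~$d$. It gives $n_1(b,c)\sim c\rho2^d$ for $c=1,2$, and it places $n_1(b,c)/(\rho2^d)$ between $3-o(1)$ and $2C^*+o(1)$ as $c\to\infty$. For every prime power~$q$, Theorem~\ref{th:lower} multiplies the exponent in Proposition~\ref{p:known}(b) by $M/q$. Corollary~\ref{c:many} does the same for the construction of~\cite{Krotov} with any number of colors. Theorem~\ref{th:large} gives the base $q/2$ for even~$q$ and $(q-3)/2$ for odd $q\ge7$, for certain densities, and $q$ need not be a prime power. Corollary~\ref{c:sens} finds the asymptotics of the minimum sensitivity for $q=2$, which was left open in~\cite{Krotov}.

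We do not determine the exact base for $q\ge3$. Proposition~\ref{p:tiling} shows that for balanced colorings and even $q\ge4$ it is strictly larger than~$q/2$. For $q=M=3$ and $q=M=5$, our exponent is the same as in~\cite{Krotov}.

\subsection{Eigenspaces and pure colorings}\label{s:pure}

Let $U_k$ be the eigenspace of $H(n,q)$, over $\mathbb C$, with eigenvalue $n(q-1)-qk$. We put $U_k=\{0\}$ if $k\notin\{0,\ldots,n\}$. The space $U_k$ is spanned by the products of $k$ zero-mean functions of $k$ distinct single arguments. A function has \emph{degree} at most~$k$ if it lies in $U_0+\cdots+U_k$. We will use three standard properties, often without comment.
\begin{itemize}
\item If $\phi\in U_k$ and $\psi\in U_l$ depend on disjoint sets of arguments, then $\phi\psi\in U_{k+l}$.
\item A function of $k$ arguments with zero sum on every line belongs to~$U_k$.
\item If $Q$ divides $q$, a function on $H(n,Q)$ can be \emph{lifted} to $H(n,q)$ by passing every argument through a $(q/Q)$-to-one map. Lifting maps $U_k$ into $U_k$ and preserves essential arguments.
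\end{itemize}

We write $[\mathcal P]$ for the indicator of a condition~$\mathcal P$. A coloring~$F$ is \emph{pure of degree~$d$} if $[F=k]\in U_0+U_d$ for every color~$k$. Equivalently, $F$ is perfect with quotient matrix
\begin{equation}\label{eq:pure}
\bigl(n(q-1)-qd\bigr)I+qdP,
\end{equation}
where every row of~$P$ is the vector of densities of the colors. Merging colors preserves purity. The pure $2$-colorings of degree~$d$ and density~$\rho$ are exactly the $(b,c)$-colorings with $b=qd(1-\rho)$ and $c=qd\rho$.

We call a coloring \emph{balanced} if all its colors have the same density. A coloring~$F$ onto an abelian group is balanced and pure of degree~$d$ if and only if $\chi(F)\in U_d$ for every nontrivial character~$\chi$.

\section{Main construction}\label{s:constr}

The construction has two ingredients, both familiar from the theory of $1$-perfect codes.

\subsection{Syndromes}

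\begin{lemma}\label{l:syn}
Let $q$ be a prime power. Let the sequence $\vc h_1,\ldots,\vc h_n\in\GF q^m$ contain exactly $e$ nonzero terms from each one-dimensional subspace, and any number of zero terms. Put $\sigma(\vc u)=\sum_j u_j\vc h_j$. Then $\chi(\sigma)\in U_{eq^{m-1}}$ for every nontrivial character $\chi$ of~$\GF q^m$. Hence every function of $\sigma$ lies in $U_0+U_{eq^{m-1}}$.
\end{lemma}
\begin{proof}
Write $\chi(\vc v)=\chi_0(\langle\vc a,\vc v\rangle)$, where $\vc a\ne\vc0$ and $\chi_0$ is a nontrivial additive character of~$\GF q$. Then $\chi(\sigma(\vc u))=\prod_j\chi_0(\langle\vc a,\vc h_j\rangle u_j)$. Exactly $q^{m-1}$ one-dimensional subspaces lie outside $\vc a^\perp$, so exactly $eq^{m-1}$ factors are nontrivial.
\end{proof}

\subsection{Blocks}

A \emph{block} is a tuple $\vc y=(y_\alpha)_{\alpha\in\GF q}$ of $q$ arguments from~$\GF q$. Define
$$ u(\vc y)=\sum_\alpha y_\alpha,\qquad \beta(\vc y)=\sum_\alpha\alpha y_\alpha .$$
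The pair $(u,\beta)$ is the shortest of the partitions into RM-like codes used in~\cite{Krotov}.

\begin{lemma}\label{l:block}
Let $\chi$ be a nontrivial additive character of~$\GF q$. Then $\chi(u)\in U_q$, and $\phi(u)\chi(\beta)\in U_{q-1}$ for every function~$\phi$.
\end{lemma}
\begin{proof}
The first claim is clear. For the second, it suffices to take $\phi(u)=\chi(\gamma u)$ with $\gamma\in\GF q$. Then $\phi(u)\chi(\beta)=\prod_\alpha\chi((\alpha+\gamma)y_\alpha)$ has exactly one trivial factor.
\end{proof}

\subsection{Construction}

We take $B$ blocks and regard the word formed by their sums as an address. In~\cite{Krotov}, a group of $M$ arguments selects one of $q$ copies of a coloring. Here $q$ arguments suffice for this choice, whatever the density is, because the density is produced by a coloring of the addresses. In the binary case, the idea goes back to Vasil'ev's perfect codes~\cite{Vasilev}: we replace each of their free switching bits by a function of new arguments.

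\begin{theorem}\label{th:constr}
Let $q$ be a prime power, and let $\GF q^B$ be partitioned into faces. For each face $\Phi$ of the partition, with the set $J_\Phi$ of fixed coordinates, choose
\begin{itemize}
\item a balanced pure coloring $G_\Phi$ onto $\GF q$ of degree $d-(q-1)|J_\Phi|\ge1$, with its own tuple $\vc z^{\,\Phi}$ of arguments;
\item a map $\kappa_\Phi$ from $\GF q$ to a set of colors.
\end{itemize}
For a color~$k$ and $\vc u\in\Phi$, put $\nu_k(\vc u)=|\kappa_\Phi^{-1}(k)|$. Assume that $\nu_k\in U_0+U_{d/q}$ for all~$k$. For blocks $\vc y^1,\ldots,\vc y^B$, put $\vc u=(u(\vc y^1),\ldots,u(\vc y^B))$ and
$$
F=\kappa_\Phi\Bigl(G_\Phi(\vc z^{\,\Phi})+\sum_{j\in J_\Phi}\beta(\vc y^j)\Bigr),\qquad\text{where $\Phi$ is the face containing $\vc u$}.
$$
Then $F$ is pure of degree~$d$, and the density of a color~$k$ is the mean of $\nu_k/q$.
\end{theorem}
\begin{proof}
Fix~$k$ and expand $[\kappa_\Phi(\cdot)=k]$ in the additive characters of~$\GF q$. The coefficient of the trivial character is $|\kappa_\Phi^{-1}(k)|/q$. Let $u_j^\Phi$, $j\in J_\Phi$, be the values fixed in~$\Phi$. With some coefficients $a_{\Phi,\chi}$, we get
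$$
[F=k]=\frac{\nu_k(\vc u)}q+\sum_\Phi\sum_{\chi\ne1}a_{\Phi,\chi}\,\chi(G_\Phi)\prod_{j\in J_\Phi}[u(\vc y^j)=u_j^\Phi]\,\chi(\beta(\vc y^j)).
$$
By Lemma~\ref{l:block}, every zero-mean function of $u(\vc y^j)$ lies in~$U_q$. So the first term, as a function of the blocks, lies in $U_0+U_d$. In each of the other terms, $\chi(G_\Phi)\in U_{d-(q-1)|J_\Phi|}$, and each of the $|J_\Phi|$ remaining factors lies in $U_{q-1}$. These factors depend on disjoint sets of arguments, so the term lies in~$U_d$.
\end{proof}

\begin{corollary}\label{c:E}
Let $q$ be a prime power, $M=q^m$, $m\ge1$, and $d=eM/q$ with a positive integer~$e$. Put $B=\lfloor (d-1)/(q-1)\rfloor$. There is a balanced pure coloring $E$ of degree~$d$ onto $\GF q^{m-1}\times\GF q$, together with pairwise disjoint sets $Z_{\vc v}$, $\vc v\in\GF q^{m-1}$, of $q^{B+1}/M$ arguments each, with the following property. For every argument in $Z_{\vc v}$, the coloring takes all $q$ values $(\vc v,s)$, $s\in\GF q$, on some line in the direction of this argument.
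\end{corollary}
\begin{proof}
Take $e$ nonzero vectors from each one-dimensional subspace of $\GF q^{m-1}$. Their number is $(d-e)/(q-1)\le B$. Add zero vectors to obtain $\vc h_1,\ldots,\vc h_B$, and define $\sigma$ as in Lemma~\ref{l:syn}.

Apply Theorem~\ref{th:constr} to the partition of $\GF q^B$ into single points~$\vc u$. Let $G_{\vc u}$ be the sum of $d-(q-1)B\ge1$ new arguments, and let $\kappa_{\vc u}(s)=(\sigma(\vc u),s)$. Then $\nu_{(\vc v,s)}=[\sigma=\vc v]$, which lies in $U_0+U_{d/q}$ by Lemma~\ref{l:syn} and has mean $q/M$. To form $Z_{\vc v}$, take one argument of $G_{\vc u}$ for each of the $q^{B+1}/M$ points $\vc u$ with $\sigma(\vc u)=\vc v$.
\end{proof}

We now turn to two colors. The condition on the parameters in the next theorem is the same as in \cite[Theorem~2]{Krotov}. For $q=2$, it covers all admissible pairs.

\begin{theorem}\label{th:lower}
Let $q$ be a prime power. Let $b\ge c$ be positive integers with a common divisor~$e$ such that $M=(b+c)/e$ is a power of~$q$.
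\begin{itemize}
\item[\rm(a)] We have $n_1(b,c)\ge\min\{1,q\rho\}\cdot q^{\lfloor(d-1)/(q-1)\rfloor}$.
\item[\rm(b)] Let $q=2$. Write $c=\sum_kc_k$, where $c_k=e2^k$ and $k$ runs over the positions of ones in the binary expansion of~$c/e$. Then
$$ n_1(b,c)\ge\Bigl(3-\frac4c\sum_kc_k2^{-c_k}\Bigr)\rho\,2^d\ge\max\Bigl\{1,\,3-\frac8c\Bigr\}\rho\,2^d .$$
\end{itemize}
\end{theorem}
\begin{proof}
Put $M=q^m$, and note that $c/e=\rho M\le M/2$.

(a) Arrange the colors of the coloring $E$ from Corollary~\ref{c:E} in $M/q$ rows according to the first component. Select $\rho M$ colors, spreading them over the rows as evenly as possible. Then $\min\{\rho M,M/q\}$ rows contain both selected and unselected colors. The characteristic function of the union of the selected colors is a $(b,c)$-coloring. For each of these rows $\vc v$, it depends essentially on all arguments in~$Z_{\vc v}$.

(b) Let $\vc h_1,\ldots,\vc h_B$ list every nonzero vector of $\GF2^{m-1}$ exactly $e$ times, so that $B=d-e$. Since $c/e\le2^{m-1}$, there are pairwise disjoint affine subspaces $V_k\subseteq\GF2^{m-1}$ with $\dim V_k=k$, where $k$ runs over the same positions as in the statement. For example, cut the lexicographic list of vectors into intervals of decreasing lengths~$2^k$.

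Exactly $e(2^k-1)=c_k-e$ of the vectors $\vc h_j$ are parallel to~$V_k$. The set $\sigma^{-1}(V_k)$ has density $c_k/d$ and splits into faces in which the corresponding coordinates are free. Each of these faces has $d-c_k$ fixed coordinates, and there are $2^{d-c_k}c_k/d$ of them. For such a face, let $\kappa_\Phi$ be the identity map, and let $G_\Phi$ be a $(c_k,c_k)$-coloring with $3\cdot2^{c_k-1}-2$ essential arguments, given by Proposition~\ref{p:known}(a). Split the rest of $\GF2^B$ into points, with $\kappa_\Phi\equiv0$ and any suitable~$G_\Phi$.

The functions $\nu_1=[\sigma\in\bigcup_kV_k]$ and $\nu_0=2-\nu_1$ lie in $U_0+U_{d/2}$ by Lemma~\ref{l:syn}, and the mean of $\nu_1/2$ is $c/(2d)=\rho$. So Theorem~\ref{th:constr} gives a $(b,c)$-coloring. If $\kappa_\Phi$ is the identity, every essential argument of $G_\Phi$ is essential for this coloring. The number of such arguments is
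$$
\sum_k\frac{c_k}d\,2^{d-c_k}\bigl(3\cdot2^{c_k-1}-2\bigr)=\Bigl(3-\frac4c\sum_kc_k2^{-c_k}\Bigr)\rho\,2^d .
$$
Finally, the $c_k$ are distinct positive integers, so $\sum_kc_k2^{-c_k}\le\min\{c/2,\,2\}$.
\end{proof}

For example, let $q=2$ and $b=3c$. Part~(b) gives $3\cdot4^{c-1}-2^c$ essential arguments. The $2c$ arguments of the blocks are also essential, because changing any of them moves the address to another point. The corresponding number in~\cite{Krotov} is $7\cdot2^{c-1}-4$. For $c=2,3$, we get $12$ and $46$ instead of $10$ and~$24$.

Next we allow any number of colors. Following~\cite{Krotov}, we call a collection $(C_0,\ldots,C_{M-1})$ of colorings \emph{uniform} if the multiset $\{C_0(\vc x),\ldots,C_{M-1}(\vc x)\}$ is the same for all~$\vc x$. For instance, the $q^n$ translates of any coloring of $H(n,q)$ form a uniform collection.

\begin{corollary}\label{c:many}
Let $Q$ be a prime power dividing~$q$, and let $M>1$ be a power of~$Q$. Suppose that there is a uniform collection of $M$ nonconstant perfect colorings of $H(n,q)$ with quotient matrix~$S$. Let every row of $P$ be their vector of densities. Then for every positive multiple $D$ of $M/Q$, there is a perfect coloring with quotient matrix $S+qDP$, up to the diagonal, and with at least $Q^{\lfloor(D-1)/(Q-1)\rfloor+1}/M$ essential arguments.
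\end{corollary}
\begin{proof}
Take the coloring $E$ of degree~$D$ from Corollary~\ref{c:E} over $\GF Q$, and lift it to the alphabet of size~$q$. The members of the collection are not all equal. Index them by the colors of~$E$ so that $C_{(\vc0,0)}\ne C_{(\vc0,1)}$, and put $F(\vc x,\vc w)=C_{E(\vc w)}(\vc x)$. All arguments in $Z_{\vc0}$ are essential for~$F$.

The neighbors obtained by changing $\vc x$ contribute $S$ to the quotient matrix. By~\eqref{eq:pure}, the neighbors of $\vc w$ have each color of $E$ exactly $qD/M$ times, apart from a constant correction for the color $E(\vc w)$. By uniformity, a color of density $\rho_k$ occurs $\rho_kM$ times among the values of the collection at~$\vc x$. So these neighbors contribute $qDP$ plus a scalar matrix.
\end{proof}

With $Q=q$ and $D=i(q-1)M/q$, we obtain the off-diagonal entries of \cite[Corollary~1]{Krotov}, with order $q^{iM/q}$ essential arguments instead of~$q^i$.

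For $q=2$ and a fixed collection, the order $2^D$ is optimal. Indeed, the eigenvalues of $(nI-S)+2D(I-P)$ are at most $2(n+D)$. So, in any coloring with these parameters, each color has degree at most $n+D$ and depends on at most $C^*2^{n+D}$ arguments.

\begin{remark}\label{r:p}
If $q$ is a proper power of a prime~$p$, it is better to take $Q=p$. Fix $\rho$ with denominator $M=q^m$, and write $e=e_0+e_1q/p$ with $1\le e_0\le q/p$. Lemma~\ref{l:syn} gives a balanced pure $M$-coloring of degree $e_0M/q$. The unions of $\rho M$ cyclically consecutive colors form a uniform collection. Corollary~\ref{c:many} with $D=e_1M/p$ now shows that $n_1(b,c)=\Omega(p^{d/(p-1)})$ for $d=eM/q$.
\end{remark}

\section{Upper bounds for the hypercube}\label{s:upper}

In this section $q=2$, and $f$ is a $(b,c)$-coloring of $\GF2^n$ with $b\ge c$. Thus $b+c=2d$ and $c=2d\rho$. We write $\mu$ for the uniform probability measure and $\vc e_i$ for the unit vectors. For a set $X$ of vertices, $\partial X$ is the set of vertices outside~$X$ that have a neighbor in~$X$. A \emph{$T$-face} is a face whose set of free coordinates is~$T$.

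For a function $h=\sum_A\hat h(A)(-1)^{\sum_{i\in A}w_i}$, a \emph{monomial} is a nonempty set $A$ with $\hat h(A)\ne0$. All monomials of~$f$ have size~$d$. The \emph{influence} of the $i$th coordinate on a Boolean function~$h$ is $\Inf_i(h)=\mu\{\vc w:h(\vc w)\ne h(\vc w+\vc e_i)\}$. We need the following known facts.
\begin{itemize}
\item[(F1)] A nonzero function of degree at most $k$ has support of measure at least $2^{-k}$~\cite{NS}. Consequently, if $i$ is essential for a Boolean function~$h$, and $\deg_ih$ is the largest size of a monomial containing~$i$, then $\Inf_i(h)\ge2^{1-\deg_ih}$.
\item[(F2)] For a Boolean function~$h$, we have $\Inf_i(h)=4\sum_{A\ni i}\hat h(A)^2$~\cite{NS}.
\item[(F3)] If $h$ is Boolean of degree at most~$t$ and $\vc w$ is a vertex, then there are at most $t^2$ pairwise disjoint sets of coordinates such that flipping any one of these sets in $\vc w$ changes the value of~$h$. This is the form, due to Tal~\cite{Tal}, of the bound on block sensitivity from~\cite{NS}.
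\end{itemize}

\subsection{A bound for all parameters}

Call a set $R$ of coordinates \emph{$t$-thin} if every monomial of $f$ has at most $t$ elements in~$R$. By (F2) and Parseval's identity, such a set satisfies
\begin{equation}\label{eq:inf}
\sum_{i\in R}\Inf_i(f)\le4t\rho .
\end{equation}
As in~\cite{CHS}, we repeatedly remove a set that meets all largest monomials. The new point is that we count the vertices adjacent to a nonconstant face, and not only those inside it. This gains a factor of order $c/d$.

\begin{lemma}\label{l:peel}
Let $1\le t\le d$. Every $t$-thin set can be made $(t-1)$-thin by removing at most $4t^42^{-t}\rho\,2^d$ elements.
\end{lemma}
\begin{proof}
Let $R$ be $t$-thin. Take a maximal family $T_1,\ldots,T_m$ of pairwise disjoint $t$-subsets of~$R$, each contained in a monomial of~$f$. Removing their union makes $R$ $(t-1)$-thin, so it remains to bound~$m$. Let $Y_a$ be the union of the $T_a$-faces on which $f$ is nonconstant.

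\begin{itemize}
\item[(*)] \emph{Every vertex belongs to at most $t^2$ of the sets $Y_a$.}

Indeed, the restriction of $f$ to the $R$-face through the vertex has degree at most~$t$, and (F3) applies.

\item[(**)] \emph{We have $\mu(Y_a)+\mu(\partial Y_a)\ge(d-t+1)2^{t-d}$.}

Let $A\supseteq T_a$ be a monomial. Since $|A|=d$, it is also a monomial of the restriction of $f$ to any $A$-face. Hence every $A$-face contains a $T_a$-face from~$Y_a$. This $T_a$-face and its $d-t$ neighbors in the directions from $A\setminus T_a$ lie in $Y_a\cup\partial Y_a$. They contain $(d-t+1)2^t$ of the $2^d$ vertices of the $A$-face.

\item[(***)] \emph{We have $\mu(\partial Y_a)\le2d\,\mu(Y_a\cap f^{-1}(1))$.}

Let $\Phi$ be a $T_a$-face in $\partial Y_a$. All its vertices have the same color, and hence the same number of neighbors of color~$1$. The face $\Phi$ itself and the adjacent constant $T_a$-faces contribute equally to these numbers. So all vertices of $\Phi$ have the same number of color-$1$ neighbors in~$Y_a$. This number is positive, because some adjacent face is nonconstant. Thus every vertex of $\partial Y_a$ has a neighbor in $Y_a\cap f^{-1}(1)$.

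Conversely, let $\vc w\in Y_a$, and let $\vc w'$ be a vertex of the other color in the same $T_a$-face. If $\vc w+\vc e_j\notin Y_a$, then $f(\vc w+\vc e_j)=f(\vc w'+\vc e_j)$. So flipping the $j$th coordinate changes the color of $\vc w$ or of~$\vc w'$. There are at most $b+c=2d$ such~$j$, and the claim follows.
\end{itemize}
Summing (**) over $a$ and using (***) and (*), we get
$$ m(d-t+1)2^{t-d}\le t^2+2d\rho\,t^2=(c+1)t^2\le 4d\rho\,t^2 .$$
Since $t(d-t+1)\ge d$, it follows that $tm\le4t^42^{-t}\rho\,2^d$.
\end{proof}

The set of all essential coordinates is $d$-thin. By Lemma~\ref{l:peel}, for every $t$ it has a $t$-thin subset that omits at most
\begin{equation}\label{eq:tail}
4\rho\,2^d\sum_{s>t}s^42^{-s}
\end{equation}
of its elements.

\begin{theorem}\label{th:upper}
For $q=2$ and all admissible $b\ge c$, we have $n_1(b,c)\le40\rho\,2^d$.
\end{theorem}
\begin{proof}
Take $t=16$ in~\eqref{eq:tail}. The first term of the sum is less than $0.64$, and the ratio of consecutive terms is less than $0.63$. So fewer than $8\rho2^d$ essential coordinates are omitted. Each of the remaining ones has influence at least $2^{1-d}$ by~(F1). By~\eqref{eq:inf}, there are at most $32\rho2^d$ of them.
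\end{proof}

\subsection{The leading coefficient}

We use two more known results.
\begin{itemize}
\item[(F4)] For a Boolean function~$h$, put $W(h)=\sum_i2^{-\deg_ih}$, where the sum is over the essential coordinates. Then $W(h)\le C^*$ \cite[Proposition~2.1]{CHS}.
\item[(F5)] Put $\|h\|=\sum_A|\hat h(A)|$. For every $K$ there is $L$ such that every Boolean function with $\|h\|\le K$ is a sum of at most $L$ characteristic functions of linear subspaces, taken with signs~$\pm$ (Green and Sanders~\cite{GS}).
\end{itemize}

\begin{lemma}\label{l:expand}
For all $\ell,C\ge1$ and $\delta>0$, the following holds when $k$ is large enough. Let $X\subseteq\GF2^m$ with $\mu(X)\le2^{-k}$ be covered by at most $\ell$ linear subspaces, each of size at most $C|X|$. Then $|\partial X|\ge(1-\delta)k|X|$.
\end{lemma}
\begin{proof}
We use induction on~$\ell$. Choose $r$ with $\ell^2C(r+1)2^{-r}\le\delta/2$, and denote the subspaces by $H_1,H_2,\ldots$. If $\dim (H_a+H_{a'})/H_{a'}<r$ for some $a\ne a'$, we replace these two subspaces by their sum and apply the induction hypothesis with $2^rC$ in place of~$C$. So we assume that all these dimensions are at least~$r$.

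Split $X$ into disjoint parts $X_a\subseteq H_a$, and put $k'=\lfloor k-\log_2C\rfloor$. Each $H_a$ has codimension at least~$k'$. So there is a set $E_a$ of $k'$ unit vectors that are linearly independent modulo~$H_a$. The set $N_a=X_a+E_a$ has size $k'|X_a|$.

Let $a\ne a'$ and $\vc e\in E_a$. Modulo $H_{a'}$, the coset $H_a+\vc e$ is an affine subspace of some dimension $r'\ge r$. It contains the images of at most $r'+1$ vectors of~$E_{a'}$. Therefore
$$|(H_a+\vc e)\cap N_{a'}|\le(r'+1)2^{-r'}|H_a|\le(r+1)2^{-r}C|X| .$$
Summing over $\vc e$, $a$, and $a'$, we get $|\bigcup_aN_a|\ge(1-\delta/2)k'|X|$. Since $\bigcup_aN_a\subseteq X\cup\partial X$, the lemma follows.
\end{proof}

\begin{theorem}\label{th:sharp}
Let $q=2$. As $d\to\infty$, uniformly over admissible $b\ge c$,
$$ n_1(b,c)\le\bigl(\min\{2C^*,c\}+o(1)\bigr)\rho\,2^d .$$
\end{theorem}
\begin{proof}
Fix $\varepsilon\in(0,1)$. By \eqref{eq:tail} and~\eqref{eq:inf}, there are $t$ and $K$, depending only on~$\varepsilon$, with the following property. All but at most $\varepsilon\rho2^d$ essential coordinates form a $t$-thin set~$R$ in which every influence is at most $K2^{-d}$.

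Write the vertices as $(\vc x,\vc z)$ with $\vc z\in\GF2^R$. Put $f_{\vc x}=f(\vc x,\cdot)$, and let $g(\vc x)$ be the mean of~$f_{\vc x}$. Each $f_{\vc x}$ has degree at most~$t$. Below, measures, boundaries, and neighbors refer to the hypercube of the words~$\vc x$, and $\mathbb E$ is the average over~$\vc x$.

Fix $i\in R$. Let $T\ni i$ be a monomial of one of the functions $f_{\vc x}$, of the largest possible size~$t_i$. Put
$$ D=\{\vc x:\hat f_{\vc x}(T)\ne0\},\qquad X=\{\vc x: f_{\vc x}\text{ depends on some coordinate in }T\} .$$
Then $D\subseteq X$. The coefficient $\hat f_{\vc x}(T)$ has degree at most $d-t_i$ in~$\vc x$, so $\mu(D)\ge2^{t_i-d}$. If $f_{\vc x}$ depends on~$j$, then $\Inf_j(f_{\vc x})\ge2^{-t}$. Hence $\mu(X)\le K_12^{-d}$, where $K_1=t2^tK$. In particular, $|X|\le K_1|D|$. Put $\delta=\varepsilon/(3K_1)$.

\begin{itemize}
\item[(*)] \emph{If $d$ is large enough in terms of~$\varepsilon$, then $|\partial X|\ge(1-\delta)d|X|$.}

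For $j\in T$, consider the function $\psi(\vc w)=f(\vc w)-f(\vc w+\vc e_j)$ on~$\GF2^n$. It is integer-valued of degree at most~$d$, so its Fourier coefficients are multiples of~$2^{-d}$. Hence $\|\psi\|\le2^d\sum_A\hat\psi(A)^2=2^d\Inf_j(f)\le K$, and $\|\psi^2\|\le K^2$. By~(F5), the characteristic function $\psi^2$ of the support $Z_j$ of $\psi$ is a signed sum of characteristic functions of subspaces $H_1,\ldots,H_L$, with $L$ bounded in terms of~$\varepsilon$.

For $\vc w\in Z_j$, let $H$ be the intersection of those $H_a$ that contain~$\vc w$. For every other~$H_a$, remove from $H$ a linear hyperplane that contains $H_a$ and avoids~$\vc w$. What remains is an affine subspace of codimension at most~$L$ in~$H$. Its points belong to the same subspaces $H_a$ as $\vc w$ does, so it lies in~$Z_j$.

The set $X$ is the projection of $\bigcup_{j\in T}Z_j$ to the $\vc x$-coordinates. So the projection of $H$ has size at most $2^L|X|$. There are at most $t2^L$ subspaces~$H$ in total, and their projections cover~$X$. Now Lemma~\ref{l:expand} applies with $k=d-\log_2K_1$ and $\delta/2$ in place of~$\delta$.

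\item[(**)] \emph{Every $\vc x\in X$ has at most $2d$ neighbors in $\partial X$. Every $\vc v\in\partial X$ has at least two neighbors in~$X$. If it has exactly two, $\vc x$ and~$\vc x'$, and $\vc x\in D$, then $f_{\vc x'}=1-f_{\vc x}$; in particular, $\vc x'\in D$.}

The first assertion is proved as in (***) of Lemma~\ref{l:peel}, using two vertices of different colors in a $T$-face. Since $f$ is perfect,
$$\sum_{\vc x\sim\vc v}f_{\vc x}(\vc z)+\sum_{j\in R}f_{\vc v}(\vc z+\vc e_j)=(n-2d)f_{\vc v}(\vc z)+c .$$
So, for $\vc v\notin X$, the sum of $f_{\vc x}$ over the neighbors $\vc x\in X$ of~$\vc v$ does not depend on the coordinates in~$T$. This proves the second assertion. If $\vc x\in D$, then $T$ is an inclusion-maximal monomial of $f_{\vc x}$, so $f_{\vc x}$ takes both values on every $T$-face. As $f_{\vc x}+f_{\vc x'}$ is constant on this face, the constant is~$1$.

\item[(***)] \emph{Let $D_i$ be the set of $\vc x\in D$ such that $1-f_{\vc x}=f_{\vc x'}$ for some~$\vc x'$. Then $\mathbb E\bigl(g\cdot[\vc x\in D_i]\bigr)\ge(1-\varepsilon)2^{t_i-d-1}$.}

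There are at most $2d|X|$ edges between $X$ and $\partial X$. By (*) and~(**), at least $3|\partial X|-2d|X|\ge(1-3\delta)d|X|$ vertices of $\partial X$ have exactly two neighbors in~$X$. At most $d|X\setminus D|$ of them have both neighbors in $X\setminus D$. For each of the others, both neighbors $\vc x$, $\vc x'$ lie in $D_i$, and $g(\vc x)+g(\vc x')=1$. Therefore
$$ 2d\sum_{\vc x\in D_i}g(\vc x)\ge d|D|-3\delta d|X|\ge(1-\varepsilon)d|D| ,$$
and the claim follows from $\mu(D)\ge2^{t_i-d}$.
\end{itemize}

If $\vc x\in D_i$, then $\deg_if_{\vc x}=t_i$. Moreover, both $f_{\vc x}$ and $1-f_{\vc x}$ are restrictions of~$f$, so every $\vc z$ has at most $c$ neighbors with a different value of~$f_{\vc x}$. Thus $\sum_j\Inf_j(f_{\vc x})\le c$. By (F1) and~(F4), $W(f_{\vc x})\le\min\{C^*,c/2\}$. Multiplying (***) by $2^{-t_i}$ and summing over $i\in R$, we obtain
$$
(1-\varepsilon)|R|\,2^{-d-1}\le\mathbb E\Bigl(g(\vc x)\sum_{i:\ \vc x\in D_i}2^{-t_i}\Bigr)\le\rho\min\{C^*,c/2\} .
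$$
Since $\varepsilon$ is arbitrary, the theorem is proved.
\end{proof}

For $c=1$ and $c=2$, the first coefficient in Theorem~\ref{th:lower}(b) equals~$c$. So we get the following.

\begin{corollary}
Let $q=2$ and $d\to\infty$ along admissible pairs $b\ge c$. If $c\in\{1,2\}$, then $n_1(b,c)\sim c\rho\,2^d$. If $c\to\infty$, then
$$ 3-o(1)\le\frac{n_1(b,c)}{\rho\,2^d}\le2C^*+o(1)\le 8.788+o(1) .$$
\end{corollary}

The remaining gap is exactly the gap in the known bounds on~$C^*$. If $C^*=3/2$, then our construction is asymptotically optimal for every fixed density.

\section{Large alphabets}\label{s:large}

The base $q^{1/(q-1)}$ in Theorem~\ref{th:lower}(a) tends to~$1$ as $q$ grows, whereas the base in~\eqref{eq:Val} is close to~$q/2$. We now show that the latter is nearly attained. This agrees with the bound $\max\{4,q/2+1\}$ for degree~$2$ found by Mogilnykh and Valyuzhenich~\cite{MV}. Put
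$$\lambda=q/2\ \text{ for even $q\ge4$},\qquad \lambda=(q-3)/2\ \text{ for odd $q\ge7$}.$$
Fix $\lfloor q/2\rfloor$ disjoint pairs of symbols, and call a product of $k$ of these pairs a \emph{box} in~$\Sigma^k$. Distinct boxes are disjoint. The next lemma is a simple version of the construction of switching components by Potapov and Krotov~\cite{PK}.

\begin{lemma}\label{l:box}
For every $k\ge1$, there is a map $L:\Sigma^k\to\Sigma$, bijective on every line, such that each of the fixed pairs is the image of at least $\lambda^{k-1}$ boxes.
\end{lemma}
\begin{proof}
Write the pairs as $A_a=\{a\}\times\GF2$, and denote the unpaired symbol, if any, by~$\infty$. Let $*$ be a quasigroup on the indices~$a$. For odd~$q$, we take it idempotent, which is possible as there are at least three indices. Put $(a,i)\circ(a',i')=(a*a',i+i')$. For odd $q$, use this rule only when $a\ne a'$, and let $\circ$ make each $A_a\cup\{\infty\}$ a group of order~$3$ with identity~$\infty$. Then $\circ$ is a quasigroup, and every pair is the image of $\lambda$ boxes in~$\Sigma^2$. Take $L=(\cdots(x_1\circ x_2)\circ\cdots)\circ x_k$ and use induction on~$k$.
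\end{proof}

\begin{theorem}\label{th:large}
Let $q\ge4$, $q\ne5$.
\begin{itemize}
\item[\rm(a)] Let $Q$ be a prime power dividing~$q$, and let $\rho=r/Q$ with $0<r<Q$. For every $d>Q$, there is a perfect $2$-coloring of degree~$d$ and density~$\rho$ with at least $\lambda^{d-Q-1}$ essential arguments.
\item[\rm(b)] Let $q$ be a power of~$2$, let $M$ be a power of~$q$, and let $\rho=r/M$ satisfy $1/q\le\rho\le1-1/q$. For every $d>M/2$ divisible by $M/q$, there is such a coloring with at least $(q/2)^{d-M/2-1}$ essential arguments.
\end{itemize}
\end{theorem}
\begin{proof}
Both parts use the same switching. Let $L:\Sigma^k\to\Sigma$ be bijective on lines, and let $\Phi$ run over the boxes that $L$ maps onto a given pair $\{\alpha,\alpha'\}$. The function
$$\psi_\Phi(\vc x)=[\vc x\in\Phi]\bigl([L(\vc x)=\alpha]-[L(\vc x)=\alpha']\bigr)$$
has zero sum on every line, so it lies in~$U_k$. Suppose that we have the following objects, where $z$ is a single argument and $f_0$ may have further arguments.
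\begin{itemize}
\item[(*)] \emph{A pure $2$-coloring $f_0(\vc x,\vc y,z)$ of degree~$d$ and density~$\rho$, a set~$Y$, and a function $\Theta(\vc y,z)\in U_{d-k}$, such that $\Theta$ depends essentially on~$z$, $\Theta$ vanishes for $\vc y\notin Y$, and $f_0-\psi_\Phi\Theta$ does not depend on $z$ when $\vc x\in\Phi$ and $\vc y\in Y$.}
\end{itemize}
Introduce a new argument $z_\Phi$ for each box, and put
$$ f=f_0+\sum_\Phi\psi_\Phi(\vc x)\bigl(\Theta(\vc y,z_\Phi)-\Theta(\vc y,z)\bigr).$$
Then $f-\rho\in U_d$. If $\vc x\in\Phi$ and $\vc y\in Y$, then $f=f_0(\vc x,\vc y,z_\Phi)$; elsewhere $f=f_0$. So $f$ is a pure $2$-coloring, and all the arguments $z_\Phi$ are essential. It remains to find the objects in~(*).

(a) Put $k=d-Q$ and take $L$ from Lemma~\ref{l:box}. Let $\vc y$ be a block over $\GF Q$, and let $z\in\GF Q$. By Lemma~\ref{l:block}, $E=(u(\vc y),\beta(\vc y)+z)$ is a balanced pure $Q^2$-coloring of degree~$Q$. We lift it, and the function $\Theta$ below, to the alphabet~$\Sigma$.

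Take the $Q\times Q$ circulant $\{0,1\}$-matrix with $r$ consecutive ones in each row. Repeat each row $q/Q$ times and each column $Q$ times. In the resulting matrix, every row and every column has proportion $\rho$ of ones. There are two rows that read $(1,0)$ in $Q$ columns and $(0,1)$ in $Q$ columns. Label the rows by $\Sigma$ so that these two get the labels $\alpha$ and~$\alpha'$. Label the columns by $\GF Q^2$ so that these rows read $(1,0)$ in the column $(0,0)$, and $(0,1)$ in the columns $(0,s)$ with $s\ne0$.

Let $C_a(\vc y,z)$ be the entry in the row $a$ and the column $E(\vc y,z)$. Then $C_a-\rho\in U_Q$ and $\sum_a(C_a-\rho)=0$. Hence
$$ f_0:=C_{L(\vc x)}(\vc y,z)=\rho+\sum_{a\in\Sigma}\bigl([L=a]-1/q\bigr)(C_a-\rho)$$
is pure of degree~$d$. Put $Y=\{u=0\}$ and $\Theta=[u=0]\bigl([\beta+z=0]-1/Q\bigr)$. By Lemma~\ref{l:block}, $\Theta\in U_Q$. On $Y$ we have $C_\alpha=\Theta+1/Q$ and $C_{\alpha'}=-\Theta+1-1/Q$, which gives~(*).

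(b) Let $\Sigma=\GF q$, with the pairs $\{a,a+1\}$. Put $M=q^m$ and $k=d-M/2$, and let $\pi:\GF q^m\to\GF q$ be the first coordinate. Lemma~\ref{l:syn} gives a balanced pure coloring $F_1=\sum_jx_j\vc h_j$ onto $\GF q^m$ of degree~$k$. After scaling and reordering the~$\vc h_j$, we have $\pi F_1=x_1+\cdots+x_k=:L$. This map sends $(q/2)^{k-1}$ boxes onto the pair $\{\alpha,\alpha'\}=\{0,1\}$.

Now regard $\GF q^m$ as a space over $\GF2$, and apply Lemma~\ref{l:syn} with $e=1$. We get a balanced pure coloring $F_2=F_2'(\vc y)+z\vc v$ of degree $M/2$ with binary arguments, where $\pi\vc v=1$. We lift it to~$\Sigma$. The sum $F_1+F_2$ is balanced and pure of degree~$d$.

Since $M/q\le r\le M-M/q$, there is a set $\Gamma\subset\GF q^m$ of size~$r$ that contains $\pi^{-1}(0)$ and avoids $\pi^{-1}(1)$. Put
$$ f_0=[F_1+F_2\in\Gamma],\qquad Y=\{\pi F_2'\in\{0,1\}\},\qquad\Theta=\tfrac12\bigl([\pi F_2=0]-[\pi F_2=1]\bigr).$$
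Then $\Theta\in U_{M/2}$. If $(x_1,\ldots,x_k)\in\Phi$ and $\vc y\in Y$, then $f_0=[L=\pi F_2]=\frac12+\psi_\Phi\Theta$, which gives~(*).
\end{proof}

By~\eqref{eq:Val}, for these densities the base of the exponential growth of $n_1$ lies between $q/2-3/2$ and $q/2+3/4$. One might expect it to equal $q/2$ for even $q\ge4$. This is not so.

\begin{proposition}\label{p:tiling}
Let $q=2m+2\ge4$, and let $\gamma$ be the positive root of the equation $\gamma^3=(3m+1)\gamma+m^3+1$. Then $\gamma>q/2$, and for every $d\ge1$ there is a balanced perfect $2$-coloring of degree~$d$ with at least $\gamma^{d-3}$ essential arguments. For $q=4$, we have $\gamma>2.21$.
\end{proposition}
\begin{proof}
At $\gamma=m+1$, the right side of the equation exceeds the left side by $m+1$. So $\gamma>q/2$.

Call the symbols $0$ and $1$ \emph{special}, and split the other symbols into $m$ pairs. For a pair $A=\{a,a'\}$, put $\delta_A(x)=[x=a]-[x=a']$. Consider the following $\{0,\pm1\}$-valued functions of $(x,y,z)\in\Sigma^3$.
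\begin{itemize}
\item The $m^3+1$ products $\delta_A(x)\delta_{A'}(y)\delta_{A''}(z)$, where the three pairs are all non-special or all equal to $\{0,1\}$. They lie in~$U_3$. Their supports partition the words with no or three special symbols.
\item The $3m$ functions obtained from $([x=0]-[y=1])\,\delta_A(z)$, with $A$ non-special, by cyclic shifts of the arguments. They lie in~$U_2$. Their supports partition the words with one special symbol or with two equal special symbols and a non-special one.
\item The determinant with rows $([x=0],[y=0],[z=0])$, $([x=1],[y=1],[z=1])$, and $(1,1,1)$. Subtracting $1/q$ times the last row from the first two shows that it lies in~$U_2$. Its support consists of the words with one~$0$, one~$1$, and one non-special symbol.
\end{itemize}
Thus the supports of these functions $\psi_i\in U_{k_i}$ partition~$\Sigma^3$.

Let $N_d$ be the largest number of essential arguments of a $\pm1$-valued function in~$U_d$; such functions correspond to balanced perfect $2$-colorings. Clearly, $N_d\ge1$. For $d\ge4$, take extremal $\pm1$-valued functions $\Theta_i\in U_{d-k_i}$ of disjoint sets of new arguments. Then $\sum_i\psi_i\Theta_i$ is a $\pm1$-valued function in~$U_d$, so
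$$N_d\ge(3m+1)N_{d-2}+(m^3+1)N_{d-3}.$$
By induction, $N_d\ge\gamma^{d-3}$.
\end{proof}

\section{Sensitivity of perfect colorings}

The \emph{sensitivity} of a coloring is the largest number of neighbors of a vertex whose color differs from its own. For a $(b,c)$-coloring with $b\ge c$, it equals $b=q(1-\rho)d$. Let $s_{q,\rho}(N)$ be the minimum sensitivity of a perfect $2$-coloring with density $\rho\le1/2$ and at least $N$ essential arguments. If $q$ is a prime power and $\rho$ has denominator $M$, a power of~$q$, then $s_{q,\rho}(N)\le(q-1)M(1-\rho)\log_qN+O(1)$ by~\cite{Krotov}. For $q=2$, this differs from the lower bound given there by the factor~$M/2$. We close this gap.

\begin{corollary}\label{c:sens}
Let $q$ be a power of a prime~$p$, and let $\rho\le1/2$ be a fixed positive fraction whose denominator is a power of~$q$. As $N\to\infty$,
$$ s_{q,\rho}(N)\le q(p-1)(1-\rho)\log_pN+O(1),$$
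and for $q=2$,
$$ s_{2,\rho}(N)=2(1-\rho)\log_2N+O(1).$$
For all $q$ and $\rho\le 1/2$ covered by Theorem~\ref{th:large}, we have $s_{q,\rho}(N)\le q(1-\rho)\log_\lambda N+O(1)$.
\end{corollary}
\begin{proof}
In Theorem~\ref{th:lower}, Remark~\ref{r:p}, and Theorem~\ref{th:large}, the available degrees include an infinite arithmetic progression. Taking the least degree in it that yields $N$ essential arguments gives the upper bounds. For $q=2$, the lower bound follows from $N\le40\rho\,2^d$.
\end{proof}

\end{document}
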